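\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The infimum of the symplectic Dirichlet energy in a homotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The functional $F=\frac12\int_M|\varphi^*\omega|^2$ is studied for maps from a closed Riemannian manifold to a symplectic manifold $(N^{2n},\omega)$. It is proved that if $n\geq3$, or $n=2$ and $\dim M\leq3$, then the $L^2$ limits of pullbacks of $\omega$ by maps homotopic to $\varphi$ are exactly the closed $2$-forms of rank at most $2n$ cohomologous to $\varphi^*\omega$. This range of dimensions is sharp. The same is proved for maps from oriented $4$-manifolds to closed simply connected $4$-manifolds with integral symplectic class. In all these cases the infimum of $F$ in a homotopy class is determined by the cohomology class of $\varphi^*\omega$. If $\dim M\leq2n+1$ it is the energy of the harmonic representative, and the global minimizers are precisely the maps with $\varphi^*\omega$ coclosed. It is also proved that $S^2$ is the only target for which $F$ can have a minimizer of positive energy on $S^3$ or $S^4$.
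\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $m\geq2$ and $(N,\omega)$ a symplectic manifold of dimension $2n$. The symplectic Dirichlet energy of a smooth map $\varphi:M\to N$ is
$$F(\varphi)=\frac12\int_M|\varphi^*\omega|^2 .$$
This paper concerns the value of
$$I(\varphi)=\inf\{F(\psi):\psi\text{ homotopic to }\varphi\}$$
and the maps which attain it.

The functional comes from physics. If $E$ is the ordinary Dirichlet energy, then $E+\alpha F$ is the energy of the Faddeev-Hopf model, and $F$ governs the limit $\alpha\to\infty$. Minimizers of positive energy are interpreted as solitons when $m=3$. When $m=4$, where $F$ is conformally invariant, they are interpreted as instantons. Speight and Svensson \cite{SS07} singled out minimizers on $S^4$ as the case of most physical interest, and noted that not even a critical point of positive energy was known there, for any target. They proved the following results.

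\begin{theorem}\label{ss}\cite{SS11}
If $\varphi^*\omega$ is coclosed, then $F(\varphi)=I(\varphi)$. The Hopf map $\pi:S^3\to S^2$ also has $F(\pi)=I(\pi)$.
\end{theorem}

\begin{theorem}\label{bog}\cite{SS07}
If $M$ is an oriented $4$-manifold, then $F(\varphi)\geq\frac12|\int_M\varphi^*\omega^2|$, with equality if and only if $\varphi^*\omega$ is self-dual or anti-self-dual.
\end{theorem}

Let $h_\varphi$ be the harmonic form cohomologous to $\varphi^*\omega$. Theorem \ref{bog} and the first part of Theorem \ref{ss} are instances of the Hodge bound
\begin{equation}\label{hodge}
I(\varphi)\geq\tfrac12\|h_\varphi\|_{L^2}^2 .
\end{equation}
The Hopf map shows that finer homotopy invariants can cost energy too, and later work has concentrated on this example. Guerra, Lamy and Zemas \cite{GLZ} proved that it minimizes $E+\alpha F$ for large $\alpha$, and Wang and Zhang \cite{WZ} did so for the whole stable range. For higher dimensional spheres see \cite{Slo,Zha}.

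We show that solitons of this kind are peculiar to targets of low dimension. If $n\geq3$, or $n=2$ and $m\leq3$, then for every $M$, $N$ and $\varphi$,
\begin{equation}\label{formula}
I(\varphi)=\inf\big\{\tfrac12\|\eta\|^2_{L^2}:\ \eta\in L^2\text{ closed},\ [\eta]=\varphi^*[\omega],\ \eta^{n+1}=0\text{ a.e.}\big\}.
\end{equation}
In fact every such $\eta$ is an $L^2$ limit of pullbacks (Theorem \ref{main}). So if also $m\leq2n+1$, then \eqref{hodge} is an equality, and the minimizers with coclosed pullback are the only ones. Formula \eqref{formula} has counterexamples in every other pair of dimensions. Nevertheless we prove it, by a different method, in the conformal case $m=2n=4$, when $M$ is oriented and $N$ is closed and simply connected with integral class (Theorem \ref{four}). This includes $\C P^2$ and all simply connected projective surfaces. Finally, no target other than $S^2$ admits a minimizing instanton on $S^4$ (Theorem \ref{spheres}). We do not decide whether $S^2$ does, nor do we compute $I$ for the remaining maps into $4$-manifolds.

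The closest earlier results concern the exact equation $\psi^*\omega=\eta$. Tischler \cite{Tis} solved it for projective spaces of large dimension. Gromov's $h$-principle \cite[3.4.2]{Gro} solves it by immersions, given an injective bundle map inducing $\eta$. For $\eta=0$ this requires $m\leq n$. Our results need no such hypothesis, and apply where the exact equation has no solution. The proof of Theorem \ref{main} uses spirals of the kind introduced by Nash \cite{Nash}, which Schikorra \cite{Sch} has recently applied to H\"older maps under Pfaffian constraints, and a reduction to skeleta as in White \cite{Whi}. Theorem \ref{four} rests on work of Donaldson, Biran and Giroux. The idea of mapping one symplectic $4$-manifold to another through their polarizing surfaces is familiar from embedding problems, see \cite{OS}.

Throughout, $M$ and $N$ are connected and without boundary, and $\|\cdot\|$ is the $L^2$ norm. The target need not be compact, and carries an auxiliary metric. We use Lipschitz maps freely. They can be approximated by smooth maps uniformly and in $W^{1,4}$, and the pullbacks of $\omega$ then converge in $L^2$.

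\section{Global minimizers}

Let $\cC(\varphi)$ be the $L^2$ closure of the de Rham class of $\varphi^*\omega$. Let $\cP(\varphi)\subset\cC(\varphi)$ be the closure of the set of forms $\psi^*\omega$ with $\psi$ homotopic to $\varphi$.

\begin{theorem}\label{main}
Assume that $n\geq3$, or that $n=2$ and $m\leq3$. Then for every $\varphi:M\to N$,
$$\cP(\varphi)=\{\eta\in\cC(\varphi):\eta^{n+1}=0\text{ a.e.}\}.$$
Moreover, each such $\eta$ is the limit of forms $\psi_j^*\omega$ with $\psi_j\to\varphi$ uniformly.
\end{theorem}

The main step is to show that on a complex of dimension less than $2n$, any exact form can be added to a pullback.

\begin{lemma}\label{spiral}
Let $K$ be a finite simplicial complex which is the union of its $k$-simplices, where $2\leq k<2n$. Let $u:K\to N$ and finitely many functions $f_i,g_i$ on $K$ be Lipschitz, and let $O$ be an open set containing the supports of the $f_i$. For every $\eps>0$ there is a Lipschitz map $v:K\to N$, uniformly $\eps$-close to $u$ and equal to $u$ outside $O$, with
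$$\Big\|v^*\omega-u^*\omega-\sum\d f_i\wedge\d g_i\Big\|<\eps,$$
the norm being taken over the $k$-simplices.
\end{lemma}

\begin{proof}
By a partition of unity and induction on the number of terms, we may assume that there is one term $\d f\wedge\d g$, and that $u(\overline O)$ lies in a Darboux chart. Extending $u|_{\overline O}$, we may take $N=\R^{2n}$. Fix a neighbourhood $O'$ of the support of $f$, and a Lipschitz function $\chi$ supported in $O$ and equal to $1$ on $O'$. It is enough to find $v$ with all the stated properties except that, instead of agreeing with $u$ outside $O$, it is arbitrarily $W^{1,4}$-close to $u$ outside $O'$. For then $u+\chi(v-u)$ is as required.

\emph{Step 1: general position.} The piecewise affine interpolants of a Lipschitz function on fine standard subdivisions have bounded gradients, which converge almost everywhere. So, after subdividing, we may assume that $u,f,g$ are affine on each simplex. For a simplex $\sigma$, write $H_\sigma=\ker\d(g|_\sigma)$ and $L_\sigma=\d u(H_\sigma)$. Perturb the vertex values of $g$ so that they are distinct. Then perturb those of $u$ so that, for every $k$-simplex $\sigma$, the map $\d u$ is injective on $H_\sigma$ and $\omega|_{L_\sigma}$ has kernel of dimension at most $1$.

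The skeleton $K^{(k-2)}$ has codimension two, hence zero $2$-capacity. Multiplying $f$ by a logarithmic cutoff therefore changes $\d f\wedge\d g$ arbitrarily little in $L^2$. We may thus assume instead that $f$ is smooth on each simplex, supported in $O'$, and zero near $K^{(k-2)}$.

\emph{Step 2: normal frames.} From now on $\sigma$ denotes a $k$-simplex and $\tau$ a $(k-1)$-simplex. The symplectic orthogonal $L_\sigma^\omega$ has dimension $2n-k+1\geq2$, and $\omega$ has kernel of dimension at most $1$ on it. So it contains a symplectic plane, which necessarily meets $L_\sigma$ only in $0$. Hence, for $\tau\subset\sigma$, the pairs in $L_\tau^\omega$ which span a symplectic plane meeting $L_\sigma$ only in $0$ form a nonempty Zariski open set. Choose $e_1^\tau,e_2^\tau\in L_\tau^\omega$ with this property for all $\sigma\supset\tau$, normalized by $\omega(e_1^\tau,e_2^\tau)=1$.

For $\sigma\supset\tau$ write $L_\sigma=L_\tau\oplus\R z$. Since $z$ is not in the span of $L_\tau,e_1^\tau,e_2^\tau$, there is a vector $w$ which is $\omega$-orthogonal to this span and has $\omega(w,z)=1$. Put
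$$e_i^{\sigma\tau}=e_i^\tau-\omega(e_i^\tau,z)\,w\qquad(i=1,2).$$
Then $e_i^{\sigma\tau}\in L_\sigma^\omega$ and $\omega(e_1^{\sigma\tau},e_2^{\sigma\tau})=1$.

\emph{Step 3: loops.} The open stars of the simplices $\tau$ cover $K\setminus K^{(k-2)}$. So $f=\sum_\tau a_\tau b_\tau$, where $a_\tau,b_\tau$ are smooth on each simplex and compactly supported in the intersection of $O'$ with the open star of $\tau$. Choose distinct positive integers $q_\tau$. For $\theta\in\R/2\pi\Z$, define on $\sigma$ and on $\tau$ respectively
\begin{align*}
V_\sigma&=\sum_{\tau\subset\sigma}\sqrt{2/q_\tau}\,\big(a_\tau\cos(q_\tau\theta)\,e_1^{\sigma\tau}+b_\tau\sin(q_\tau\theta)\,e_2^{\sigma\tau}\big),\\
V_\tau&=\sqrt{2/q_\tau}\,\big(a_\tau\cos(q_\tau\theta)\,e_1^{\tau}+b_\tau\sin(q_\tau\theta)\,e_2^{\tau}\big).
\end{align*}
Let a dot denote $\partial_\theta$, and let $\d$ act on the other variables. In either case the mean over $\theta$ of the $1$-form $\omega(\d V,\dot V)$ is $\sum(b_\tau\d a_\tau+a_\tau\d b_\tau)=\d f$. Since $\d u$ is injective on $\ker\d g$, the linear map $y\mapsto\omega(\d u,y)|_{\ker\d g}$ has a right inverse. Apply it to $\d f-\omega(\d V,\dot V)$ and integrate from $0$ to $\theta$. This gives smooth periodic maps $U_\sigma,U_\tau$, vanishing away from the supports of the $a$'s and $b$'s, such that
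\begin{equation}\label{cell}
\omega(\d u,\dot V)=0,\qquad\omega(\d u,\dot U)+\omega(\d V,\dot V)=\d f\qquad\text{on }\ker\d g.
\end{equation}

For $\tau\subset\sigma$, extend $u,f,g$ to $\tau\times[0,1]$ independently of the last coordinate $s$, and put
$$V=(1-s)V_\tau+sV_\sigma,\qquad U=(1-s)U_\tau+sU_\sigma.$$
Here $V-V_\tau$ is a multiple of $w$, which is $\omega$-orthogonal to $e_1^\tau$, $e_2^\tau$ and itself. Hence $\omega(\d V,\dot V)=\omega(\d V_\tau,\dot V_\tau)$. This form is independent of $s$ and has no $\d s$ component, so \eqref{cell} holds on $\tau\times[0,1]$ too.

On each piece $\sigma$ or $\tau\times[0,1]$, set
$$v(x)=u(x)+\mu^{-1/2}V(x,\mu g(x))+\mu^{-1}U(x,\mu g(x)).$$
Then $\d v=A+B\,\d g$, where $A=\d u+\mu^{-1/2}\d V+\mu^{-1}\d U$ and $B=\mu^{1/2}\dot V+\dot U$. By \eqref{cell},
$$v^*\omega=A^*\omega+\omega(A,B)\wedge\d g=u^*\omega+\d f\wedge\d g+O(\mu^{-1/2}).$$

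\emph{Step 4: assembly.} For small $\delta>0$, define $r:K\to K$ in barycentric coordinates by
$$x_i\mapsto(x_i-\delta)_+\Big/\sum_j(x_j-\delta)_+ .$$
It maps the part of $\sigma$ where all $x_i\geq\delta$ affinely onto $\sigma$. On the part where only the coordinate $x_i$ opposite $\tau$ is at most $\delta$, the pair $(r,x_i/\delta)$ maps to $\tau\times[0,1]$. Pull back $v$ by these maps. The rest of $K$ is mapped by $r$ into $K^{(k-2)}$, near which $V$ and $U$ vanish, and there we use $u\circ r$. The result is a Lipschitz map $v$ on $K$, equal to $u\circ r$ outside $O'$, with
$$v=u\circ r+O(\mu^{-1/2}),\qquad v^*\omega=r^*(u^*\omega+\d f\wedge\d g)+O(\mu^{-1/2}).$$
As $\delta\to0$, the map $r$ tends to the identity, and $\d r$ does so boundedly almost everywhere. So it suffices to take $\delta$ small and then $\mu$ large.
\end{proof}

On a domain of higher dimension the lemma can still be applied to the $4$-skeleton, at the cost of a constant.

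\begin{proposition}\label{bounded}
Let $n\geq3$ and $m\geq5$. Let $\psi_0:M\to N$ be smooth, $\beta$ a smooth $1$-form with support $S$, and $\eta=\psi_0^*\omega+\d\beta$. For every $\eps>0$ there is a map $\psi$, uniformly $\eps$-close to $\psi_0$, with
$$\|\psi^*\omega-\eta\|^2\leq C\int_S|\eta|^2+\eps,$$
where $C$ depends only on $(M,g)$.
\end{proposition}

\begin{proof}
Take a standard subdivision, of small mesh $\ell$, of a fixed smooth triangulation of $M$. Its simplices have finitely many shapes, and each meets boundedly many others. Let $B$ be the union of the $m$-simplices meeting $S$, and put $R=\sum\ell^m\max_\sigma|\eta|^2$, summed over these simplices. Then $R\leq C\int_S|\eta|^2+o(1)$ as $\ell\to0$.

On simplices disjoint from $S$ put $\psi=\psi_0$. We can write $\beta=\sum f_i\d g_i$ with the $f_i$ supported in $S$. So Lemma \ref{spiral} extends $\psi$ over the $4$-skeleton, with $\psi$ as close to $\psi_0$, and $\psi^*\omega$ as close to $\eta$, as we wish.

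Suppose that $\psi$ is defined on the boundary of a $j$-simplex $\sigma$ meeting $S$, where $j\geq5$. Extend it to be constant along rays from the barycentre, except on the central copy $\delta\sigma$. There we insert a rescaled copy of any Lipschitz extension with values in a small convex ball. The central part has energy $O(\delta^{j-4})$. Since $\int_0^1t^{-4}t^{j-1}\d t$ is finite,
$$\int_\sigma|\psi^*\omega|^2\leq C\ell\int_{\partial\sigma}|\psi^*\omega|^2+O(\delta^{j-4}).$$
Thus the sums $J_j=\ell^{m-j}\sum\int_\sigma|\psi^*\omega|^2$ over the $j$-simplices of $B$ satisfy $J_4\leq CR$ and $J_j\leq C(J_{j-1}+R)$, up to errors as small as we wish. Hence $J_m\leq CR$ up to such an error. Outside $B$ we have $\psi^*\omega=\eta$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pullbacks have rank at most $2n$, and this passes to almost everywhere limits. For the converse, if $m\leq4$ then $m<2n$, and we apply Lemma \ref{spiral} with $K=M$. So let $m\geq5$, $n\geq3$, and let $\eta\in\cC(\varphi)$ have rank at most $2n$ almost everywhere. We choose small numbers $\kappa$, $\eps$, $r$, in this order.

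Take a smooth $\eta_0\in\cC(\varphi)$ with $\|\eta_0-\eta\|<\eps$. The distance $D(x)$ from $\eta_0(x)$ to the forms of rank at most $2n$ is continuous, and $\|D\|<\eps$. Choose finitely many disjoint balls $B_j$, of radii $r_j\leq r$, whose complement has volume less than $\kappa$. On $B_j$ choose a form $\xi_j$ of rank at most $2n$, constant in normal coordinates, with
$$\sup_{B_j}|\xi_j-\eta_0|\leq\inf_{B_j}D+o(1)\qquad(r\to0).$$
The radial primitive $\gamma_j$ of $\xi_j-\eta_0$ is bounded by $Cr_j\sup|\xi_j-\eta_0|$. Let $\chi_j$ be a cutoff in $B_j$, equal to $1$ on $(1-\kappa)B_j$, with $|\d\chi_j|\leq C/\kappa r_j$. Then $\eta_1=\eta_0+\sum\d(\chi_j\gamma_j)$ equals $\xi_j$ on $(1-\kappa)B_j$, and $\|\eta_1-\eta\|\leq C\eps/\kappa$ for small $r$.

A constant form of rank at most $2n$ is the pullback of the standard form on $\R^{2n}$ by a linear map. Using a fixed finite set of Darboux charts, we can therefore change $\varphi$ within each $B_j$, by $O(r)$ in the uniform norm, to get $\psi_0$ with $\psi_0^*\omega=\xi_j$ on $(1-\kappa)B_j$. Now $\eta_1=\psi_0^*\omega+\d\beta$, where $\beta$ is closed on these balls. Subtracting an exact form, we make $\beta$ vanish on each $(1-2\kappa)B_j$. Its support $S$ then has volume $O(\kappa)$. Proposition \ref{bounded} gives $\psi$, uniformly close to $\varphi$, with
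$$\|\psi^*\omega-\eta\|\leq C\|\eta\|_{L^2(S)}+C\eps/\kappa .$$
The first term tends to zero with $\kappa$, and we then take $\eps\ll\kappa$.
\end{proof}

\begin{corollary}\label{inf}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item Formula \eqref{formula} holds, and $\frac12\|h_\varphi\|^2\leq I(\varphi)\leq C\|h_\varphi\|^2$ with $C$ depending only on $(M,g)$. In particular, $I(\varphi)=0$ if and only if $\varphi^*\omega$ is exact.
\item $I(\varphi)=\frac12\|h_\varphi\|^2$ if and only if $h_\varphi^{n+1}=0$. In this case $\varphi$ minimizes $F$ in its homotopy class if and only if $\varphi^*\omega$ is coclosed.
\item A map which minimizes $F$ among uniformly nearby maps minimizes it in its homotopy class.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\eta\in\cC(\varphi)$ we have $\|\eta\|^2=\|h_\varphi\|^2+\|\eta-h_\varphi\|^2$. So equality holds in \eqref{hodge} exactly when $h_\varphi\in\cP(\varphi)$. The upper bound for $m\geq5$ is Proposition \ref{bounded} with $\eta=h_\varphi$. Everything else follows directly from the theorem.
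\end{proof}

The condition $h_\varphi^{n+1}=0$ is automatic if $m\leq2n+1$. It also holds on compact symmetric spaces of any dimension, where $h_\varphi^{n+1}$ is both parallel and exact.

\begin{example}
Let $\varphi=(\pi,\text{constant}):S^3\to S^2\times S^2$, the factors having equal area. Then $I(\varphi)=0$, although $I(\pi)>0$. The infimum is not attained. Indeed, if $F(\psi_1,\psi_2)=0$, then $\psi_1$ and $\psi_2$ pull back the area form to opposite forms, and so have the same Hopf invariant.
\end{example}

\begin{example}\label{sharp}
The map $\R P^{2n}\to\C P^n$ given by
$$[x_0:\dots:x_{2n}]\mapsto[x_0:x_1+ix_2:\dots:x_{2n-1}+ix_{2n}]$$
has degree one modulo $2$. Every map $\psi$ homotopic to it is onto, so $\int|\psi^*\omega^n|\geq\int\omega^n$. For $n\leq2$ this bounds $F(\psi)$ away from zero, although $\psi^*\omega$ is exact. The same holds on the product of $\R P^{2n}$ with a torus. Hence \eqref{formula} has a counterexample in every pair of dimensions excluded from Theorem \ref{main}.
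\end{example}

\section{Dimension four}

When $m=2n=4$, the energy controls the volume of the image, and the extension over the top simplices is no longer free. Example \ref{sharp} shows that the next result needs $M$ to be oriented.

\begin{theorem}\label{four}
Let $M$ be a closed oriented $4$-manifold, and $(N,\omega)$ a closed simply connected symplectic $4$-manifold with $[\omega]$ a multiple of an integral class. Then $\cP(\varphi)=\cC(\varphi)$ for every $\varphi:M\to N$. Hence $I(\varphi)=\frac12\|h_\varphi\|^2$, and $\varphi$ minimizes $F$ in its homotopy class if and only if $\varphi^*\omega$ is coclosed.
\end{theorem}

The plan is to fill most of $M$, and most of $N$, by a disc bundle over a surface, and to map one bundle to the other. The rest of $M$ is sent through a $3$-complex, where the following lemma applies.

\begin{lemma}\label{three}
Let $n\geq2$. Let $K$ be a finite complex of dimension at most $3$, $A$ a subcomplex, $u:K\to N$ a Lipschitz map, and $\gamma$ a closed simplexwise smooth $2$-form on $K$. Assume that $u^*\omega-\gamma$ vanishes on $A$ and is trivial in $H^2(K,A;\R)$. Then $u$ is homotopic rel $A$ to Lipschitz maps $v$ with $v^*\omega-\gamma$ arbitrarily small in $L^2$ on every simplex.
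\end{lemma}

\begin{proof}
Insert contractible loops of suitable areas into the edges outside $A$, so that $u^*\omega-\gamma$ has integral zero on each $2$-simplex. There it is an $L^2$ limit of differentials of compactly supported forms. So Lemma \ref{spiral}, applied to each $2$-simplex outside $A$, makes it small. Extend these homotopies to $K$.

On a $3$-simplex outside $A$, the new difference corresponds to a bounded divergence-free vector field, whose normal component on the boundary is small in $L^2$. By the trace inequality, the gradient part of its Helmholtz decomposition is small, with a constant depending only on the simplex. The other part is an $L^2$ limit of curls of compactly supported fields, and Lemma \ref{spiral} removes it.
\end{proof}

Note that the pullback of $v^*\omega-\gamma$ by any fixed simplicial map into $K$ is then small in $L^2$ as well.

We normalize connection forms to have integral $1$ on each circle fibre, so that curvature forms represent first Chern classes. The following decomposition is due to Donaldson, Biran and Giroux. In it, $\Delta$ is the skeleton of a Weinstein structure, and the disc bundle is swept out from a standard neighbourhood of $S$ by the Liouville flow.

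\begin{theorem}\label{dbg}\cite{Don,Bir,Gir}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with integral class. For all large $k$ there are a connected symplectic surface $S$ dual to $k[\omega]$, a primitive $\lambda$ of $k\omega$ on $X\setminus S$, and a compact set $\Delta\subset X\setminus S$, such that:
\begin{enumerate}
\item $X\setminus S$ has the homotopy type of a $2$-complex, and $\Delta$ is a finite union of isotropic submanifolds;
\item $X\setminus\Delta$ is identified with the open unit disc bundle in the normal bundle of $S$, and there $\lambda=-(1-|v|^2)\alpha$ for a connection form $\alpha$.
\end{enumerate}
\end{theorem}

Let $\Sigma\subset M$ be a closed oriented surface. Let $T$ be a tubular neighbourhood, identified with a bundle of closed discs, possibly of varying radius, in a Hermitian line bundle with connection form $\alpha$. Let $\rho:T\to[0,1]$ be smooth, equal to $1-|v|^2$ near $\Sigma$, less than $1$ off $\Sigma$, and zero near $\partial T$. We call $\Theta=-\d(\rho\alpha)$, extended by zero, a \emph{Thom form} of $\Sigma$.

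\begin{lemma}\label{thom}
Let $E$ be a complex line bundle on a closed oriented $4$-manifold $M$, let $\eta$ be a smooth form representing $c_1(E)$, and let $\eps>0$. For some arbitrarily large $k$ there is a connected surface $\Sigma$ dual to $kc_1(E)$, with a Thom form $\Theta$, such that
$$\|k^{-1}\Theta-\eta\|<\eps,\qquad\operatorname{genus}\Sigma\geq\frac{k^2}2\Big|\int_M\eta^2\Big|+k^{3/2}.$$
\end{lemma}

\begin{proof}
\emph{Step 1: periodic models.} We may replace $\eta$ by a nearby cohomologous Whitney form of a rational cocycle on a fine triangulation. On each $4$-simplex $\sigma$ it has constant rational coefficients in barycentric coordinates, and for a generic cocycle it is nondegenerate. So it defines a rational symplectic form $\eta_\sigma$ on $\R^4/\Z^4$. Apply Theorem \ref{dbg} to these tori, obtaining surfaces $S_\sigma$ dual to $k_0\eta_\sigma$ for a common $k_0$. The set $\Delta$ has zero $2$-capacity, and $\lambda$ is smooth near it. So for a suitable cutoff $\chi$ vanishing near $\Delta$, the Thom form $\d(\chi\lambda)$ is as close to $k_0\eta_\sigma$ in $L^2$ as we wish. Its profile is $\rho_\sigma=\chi(1-|v|^2)$.

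Fix these data, let $k=k_0j^2$, and pull them back to $\sigma$ by $x\mapsto jx$. This gives a periodic surface in $\sigma$, with a form close to $k\eta$. It remains to join these pieces. Let $Z_R$ be the set of points at which some barycentric coordinate of the containing $4$-simplex is less than $R/j$. For fixed $R$ it has volume $O(1/j)$. We now work in the metric $kg$, in which $Z_R$ is covered by $O(j^3)$ unit balls. These fall into a bounded number of families of well separated balls. ``Bounded'' will mean bounded with all derivatives, uniformly in $j$.

\emph{Step 2: the surface.} Smooth the barycentric partition of unity at scale $1/j$ within $Z_1$. This turns $\eta$ into a smooth cohomologous form $\eta_j$ with $k\eta_j$ bounded. Give $E$ a connection of curvature $\eta_j$. On the convex set $\sigma\setminus Z_1$, the bundle $E^k$ with its connection is isomorphic to the pullback of a bundle on the torus, which has a section vanishing transversally on $S_\sigma$. Cutting off these sections within $Z_2$ gives a bounded section of $E^k$.

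We make it uniformly transverse to zero as in \cite{Don}. By the theorems of Sard and Arzel\`a--Ascoli, for a bounded family of maps from a ball to $\C$ and any $\delta>0$, there is $\delta'>0$ such that each member becomes $\delta'$-transverse to zero after adding a constant smaller than $\delta$. Apply this, with cutoffs, to the balls covering $Z_2$, one family at a time. At each stage take $\delta$ small enough to keep the transversality already gained. The zero set $\Sigma$ is dual to $kc_1(E)$, has bounded second fundamental form and a tubular neighbourhood of uniform radius, and is periodic outside $Z_{R}$ for some fixed $R$.

Every component of $\Sigma$ meets $Z_R$, since $\R^4$ contains no closed symplectic surface. Cover the connected set $Z_R$ by unit balls, and add a small null-homologous sphere in each. Then, for each ball, join the boundedly many pieces of $\Sigma$ in the concentric ball of radius $3$ by thin tubes, respecting orientations. The tubes follow generic arcs, which miss $\Sigma$. Treating one family at a time, compactness again keeps the geometry uniform. Now $\Sigma$ is connected. Adjunction on the torus shows that $S_\sigma$ has Euler characteristic $-k_0^2|\int\eta_\sigma^2|$. So, by the Gauss--Bonnet theorem,
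$$2\operatorname{genus}\Sigma=k^2\int_M|\eta^2|+O(j^3).$$
Adding a bounded number of small handles in each ball gives the required genus. Increase $R$ so that all these changes lie in $Z_R$, and so that $R$ is large compared with the diameters of the disc fibres supporting the $\rho_\sigma$.

\emph{Step 3: the form.} Choose a metric on each torus for which, near $S_\sigma$, the disc bundle is given by the normal exponential map and $\alpha$ is the normal connection. Patch the pullbacks of these metrics, outside $Z_{2R}$, with $kg$ in $Z_R$. The exponential map of the resulting metric gives a thin tube about $\Sigma$ with bounded connection, which agrees with the model outside $Z_{3R}$. Let $\rho_0$ be a profile supported in this tube and depending only on $|v|$. Outside $Z_{4R}$, widen the fibres within the model until they contain the support of $\rho_\sigma$. Put $\rho=\zeta\rho_\sigma+(1-\zeta)\rho_0$, where $\zeta$ is a bounded cutoff, zero on $Z_{6R}$ and one outside $Z_{7R}$.

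The Thom form $\Theta=-\d(\rho\alpha)$ is bounded, so $|k^{-1}\Theta|_g$ is bounded independently of $j$. Thus $Z_{7R}$ contributes $O(1/j)$ to $\|k^{-1}\Theta-\eta\|^2$. Elsewhere $\Theta$ is the periodic form of Step 1.
\end{proof}

\begin{lemma}\label{surface}
Let $E\to\Sigma$ and $L\to S$ be Hermitian line bundles with connections over closed connected oriented surfaces, the curvature of $L$ being an area form. Assume that $\deg E=d\deg L$, with $d\in\Z$, and $\operatorname{genus}\Sigma\geq|d|\operatorname{genus}S$. Then there are smooth unitary bundle maps $E\to L$, covering maps of degree $d$, for which the pulled back connection differs from the given one by a form $b$ with $\|b\|+\|\d b\|$ arbitrarily small.
\end{lemma}

\begin{proof}
Put $a=\deg L/l$. Call a smooth $2$-form a \emph{bump} if it is supported on a disc, is nonzero in the interior, and has integral $\pm a$. For suitable large $l$, the curvature of $E$ is $L^2$-close to a nonempty sum of disjoint bumps with the same total integral.

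Collapsing a neighbourhood of the $1$-skeleton of a decomposition of $S$ into $l$ cells of equal area gives a degree one map $S\to S$, which pulls the curvature of $L$ back to $l$ disjoint bumps. Folding a sphere onto a cell gives two opposite bumps. By the genus hypothesis, $\Sigma$ can be pinched onto a wedge of $|d|$ suitably oriented copies of $S$ and any number of spheres. So there is a map $q:\Sigma\to S$ of degree $d$ giving the required numbers of positive and negative bumps. Composing with a diffeomorphism of $\Sigma$, we move them to the required discs. By Moser's theorem in each disc, we then make the curvature of $q^*L$ close in $L^2$ to that of $E$.

By Hodge theory, the connections now differ, up to gauge and a small error, by a class in $H^1(\Sigma;\R/\Z)$. Dragging one of the discs once round a simple loop leaves the curvature unchanged, and alters this class by $\pm a$ times the Poincar\'e dual of the loop. So the class can be made $O(a)$.
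\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Rescale $\omega$ so that $[\omega]=c_1(L)$ is primitive. Put $E=\varphi^*L$ and $d=\deg\varphi$. Let $\eta\in\cC(\varphi)$ be smooth and $\eps>0$. For large $k$, take $\Sigma$, $T$ and $\Theta=-\d(\rho\alpha)$ from Lemma \ref{thom}, and $S\subset N$, with connection form $\alpha_N$, from Theorem \ref{dbg}. By adjunction, $2\operatorname{genus}S=k^2\int_N\omega^2+O(k)$. So we may assume that $\operatorname{genus}\Sigma\geq|d|\operatorname{genus}S$.

\emph{Step 1: the map on $T$.} Choose sections $s_M$ of $E^k$ and $s_N$ of $L^k$ vanishing transversally on $\Sigma$ and $S$, whose derivatives identify the normal bundles unitarily with $E^k|_\Sigma$ and $L^k|_S$. Then $\alpha$ and $\alpha_N$ induce connections on $E|_\Sigma$ and $L|_S$. Lemma \ref{surface} gives a bundle map $\iota:E|_\Sigma\to L|_S$, over a map $q$ of degree $d$, such that $\alpha'=(\iota^k)^*\alpha_N$ and $\Theta'=-\d(\rho\alpha')$ satisfy $\|k^{-1}\Theta'-\eta\|<2\eps$. For $0<\delta\leq\frac12$, define $f_\delta:T\to N\setminus\Delta$ by
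$$f_\delta(v)=\sqrt{(1-\delta)(1-\rho(v))}\ \iota^k(v)/|v| .$$
This map is smooth, and
\begin{equation}\label{tube}
f_\delta^*\omega=-k^{-1}\d\big((\delta+(1-\delta)\rho)\alpha'\big)\longrightarrow k^{-1}\Theta'\qquad(\delta\to0).
\end{equation}
Put $f=f_{1/2}$ and $W=N\setminus\{|v|^2<\frac12\}$, so that $f(\partial T)\subset\partial W$.

\emph{Step 2: extension.} Extend $\iota$ to a unitary bundle map over $f$. Unitary bundle maps $E\to L$ are sections of a bundle whose fibre is the total space $P$ of the unit circle bundle of $L$. Since $[\omega]$ is primitive, $P$ is simply connected, and $\pi_2(P)\subset\pi_2(N)=H_2(N)$. As $T$ retracts to $\Sigma$, the only obstruction to a homotopy over $T$ from $\iota$ to the canonical map covering $\varphi$ is
$$q_*[\Sigma]-\varphi_*[\Sigma]=d[S]-d[S]=0 .$$
Hence $\iota$ and $f$ extend over $M$, with $f$ homotopic to $\varphi$.

Let $M_0$ be the closure of $M\setminus T$, and $p:Q\to N$ the unit circle bundle of $L^k$. Regard $W$ as a subset of $Q$ by means of $s_N/|s_N|$. The map $\iota^k(s_M/|s_M|)$ lifts $f|_{M_0}$ to $Q$. On $T$, the sections $\iota^ks_M$ and $s_N\circ f$ vanish only on $\Sigma$, with positively proportional derivatives. So, after a homotopy of lifts, $\partial M_0$ is sent into $W$.

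\emph{Step 3: compression.} Triangulate $(Q,W)$, and let $K=Q^{(3)}$ and $A=W^{(2)}$. Write $M_0$ as the union of a boundary collar and a smaller copy $M_1$. Since $W$ has the homotopy type of a $2$-complex, we may assume that the lift maps the collar into $W$ and $\partial M_1$ into $A$. We claim that it can be deformed on $M_1$, rel boundary, into $K$.

The closed oriented $5$-manifold $Q$ has finite fundamental group. Let $Q'$ be the cover corresponding to the image of $\pi_1(M_1)$, and let $K'$, $A'$ be the preimages of $K$, $A$. The pair $(Q',K')$ is $3$-connected, and $M_1\to Q'$ is surjective on $\pi_1$. By Poincar\'e duality and the relative Hurewicz theorem, the only obstruction therefore lies in
$$H^4\big(M_1,\partial M_1;\pi_4(Q',K')\big)\cong H_4(Q',K'),$$
where the coefficients are local, and it is the image of the fundamental class. It comes from $H_4(Q',A')\cong H_4(Q')\cong H^1(Q')=0$, which proves the claim. So we may assume that $f$ is Lipschitz, maps the collar into $W$, and equals $p\circ\tilde f$ on $M_1$ for a simplicial map $\tilde f:(M_1,\partial M_1)\to(K,A)$.

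\emph{Step 4: removing the energy outside $T$.} Cut off the Liouville field of $\lambda$ close to $S$, and let $\Phi_\delta:N\to N$ be its flow for time $\log2\delta\leq0$. Then $\Phi_\delta^*\omega=2\delta\omega$ on $W$, and $\Phi_\delta\circ f=f_\delta$ on $\partial T$. The class of $\Phi_\delta^*\omega-2\delta\omega$ in $H^2(N,W;\R)\cong\R$ is a multiple of the relative Chern class of $(L^k,s_N)$. It pulls back to zero in $H^2(Q,W;\R)$, because the tautological section of $p^*L^k$ has no zeros. So Lemma \ref{three} deforms $\Phi_\delta\circ p|_K$, rel $A$, to a map $v$ with $v^*\omega$ as close to $2\delta p^*\omega$ as we wish.

Let $\psi$ be $f_\delta$ on $T$, $\Phi_\delta\circ f$ on the collar, and $v\circ\tilde f$ on $M_1$. It is Lipschitz and homotopic to $\varphi$. Since $f$ and $\tilde f$ do not depend on $\delta$, we can make $\|\psi^*\omega\|_{L^2(M_0)}=O(\delta)$. By \eqref{tube}, $\|\psi^*\omega-\eta\|<3\eps$ for small $\delta$.
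\end{proof}

\begin{corollary}
Let $M$ be an oriented $4$-manifold, and let $N$ be as in Theorem \ref{four} or of dimension at least $6$. Then the bound in Theorem \ref{bog} equals $I(\varphi)$ if and only if $h_\varphi$ is self-dual or anti-self-dual.
\end{corollary}

\begin{example}
Let $M$ be a deformation of the Barlow surface with ample canonical bundle, and $N$ a del Pezzo surface of degree one. These are homeomorphic but not diffeomorphic, see \cite{CL}. Choose K\"ahler forms $\omega_M\in-c_1(M)$ and $\omega\in c_1(N)$. Both classes have square $1$ and orthogonal complement $-E_8$, so there is a homotopy equivalence $\varphi$ with $h_\varphi=\omega_M$. By Theorem \ref{four}, $\omega_M$ is an $L^2$ limit of pullbacks of $\omega$ by homotopy equivalences, and $I(\varphi)=\frac12$. A minimizer would be a symplectomorphism, so there is none. Thus the smooth structure obstructs attainment of the bound, but does not raise the infimum.
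\end{example}

On spheres, no assumption on the target is needed.

\begin{theorem}\label{spheres}
Let $m\geq3$ and let $N$ be any symplectic manifold. If $\varphi:S^m\to N$ has $I(\varphi)>0$, then $N=S^2$ and $m\in\{3,4\}$.
\end{theorem}

\begin{proof}
If $m\geq5$, concentrating the map in a small ball gives $I=0$. Symplectic surfaces other than $S^2$ are aspherical. By Corollary \ref{inf}, only the case $m=2n=4$ remains. We may assume that $S^4$ is round and, passing to the universal cover, that $N$ is simply connected.

A map can be made constant near a point at arbitrarily small cost, and then conformally squeezed into a small ball. So the classes with $I=0$ form a subgroup $G\subset\pi_4(N)$. By Lemma \ref{three}, $G$ contains all classes which factor through $S^3$.

It also contains the Whitehead product of any $a:(D^3,\partial D^3)\to(N,*)$ and $b:(D^2,\partial D^2)\to(N,*)$. To see this, identify $S^4\setminus S^1$ conformally with the product of $S^2$ and the hyperbolic plane, and let $D_R$ be a hyperbolic disc of area $R$. Then
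$$S^4=(S^2\times D_R)\cup(D^3\times S^1).$$
On the first part use $b$, composed with the radial map $D_R\to D^2$ of constant Jacobian. This has energy $O(1/R)$. On the second part use $a$. For fixed $R$, its energy can be made arbitrarily small by Lemma \ref{three}.

Now take any $\varphi:S^4\to N$. If $N$ is closed, then $\varphi$ has degree zero, since $\varphi^*\omega^2$ is exact, and so can be deformed to miss a point. Thus we may assume that $N$ is open, and so has the homotopy type of a $3$-complex. The group $H_2(N)\cong H^2_c(N)$ is torsion free. Indeed, it is an extension of a subgroup of $H^2(N)$ by the direct limit of $H^1(N\setminus C)$ over compact sets $C$, and both are torsion free.

Hence $\varphi$ factors, up to homotopy, through a finite $3$-complex, which after attaching $2$-cells and $3$-cells is simply connected with free second homology. Such a complex is homotopy equivalent to a wedge of $2$-spheres and $3$-spheres. By Hilton's theorem \cite{Hil}, its fourth homotopy group is generated by maps which factor through $S^2$ or $S^3$, and by Whitehead products of classes in $\pi_3$ and $\pi_2$. Since every map $S^4\to S^2$ lifts to $S^3$, the class of $\varphi$ lies in $G$.
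\end{proof}

\end{document}
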